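\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{thmtools, thm-restate}
\usepackage{enumitem}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\title{Optimal signature bounds for the equivariant 4-genus of periodic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eg}{\widetilde{g}_4}
\newcommand{\egt}{\widetilde{g}_4^{\,top}}
\newcommand{\qK}{\overline{K}}
\newcommand{\qs}{\overline{\sigma}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{question}[definition]{Question}

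\begin{document}
\begin{abstract}
We find the best possible lower bound on the equivariant 4-genus of a periodic knot in terms of its signature, the signature of its quotient, and its linking number with the axis. This improves an inequality of Boyle and Issa. More generally, we determine which equivariant 4-genera are compatible with any finite set of two-variable signatures. For every period, we construct ribbon knots with unknotted quotient, trivial Alexander polynomial, and arbitrarily large equivariant 4-genus.
\end{abstract}
\maketitle

\section{Introduction}
A knot $K\subset S^3$ is \emph{$n$-periodic} if it is invariant under a rotation of order $n\geq 2$ about an axis disjoint from $K$. By a theorem of Edmonds \cite{Edmonds}, asking a Seifert surface to share this symmetry costs no genus. In the 4-ball there can be a cost. The \emph{equivariant 4-genus} $\eg(K)$ is the least genus of a smooth orientable surface in $B^4$, bounded by $K$, which is invariant under some smooth order $n$ extension of the rotation. Its topological version satisfies $\egt(K)\leq\eg(K)$. Throughout, $\qK$ and $A$ are the images of $K$ and the axis in the quotient 3-sphere, oriented so that the \emph{linking number} $\lambda=\lk(\qK,A)$ is positive. It is coprime to $n$.

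Obstructions to $\eg(K)=0$ were found by Naik \cite{Naik}, Cha and Ko \cite{ChaKo}, and Davis and Naik \cite{DavisNaik}. Boyle and Issa \cite[Theorem 2]{BI} used the $g$-signature to prove the genus bound
\begin{equation}\label{eq:BI}
\eg(K)\geq\frac{|n\sigma(\qK)-\sigma(K)|}{2(n-1)}.
\end{equation}
Following Naik, they also recorded the Riemann--Hurwitz bound \cite[Proposition 4]{BI}
\begin{equation}\label{eq:RH}
\eg(K)\geq n\,g_4^{top}(\qK)+\tfrac12(n-1)(\lambda-1),
\end{equation}
and they gave 2-periodic knots with $g_4=1$ and $\eg$ arbitrarily large \cite[Theorem 3]{BI}. Later genus bounds, such as those of Dai, Mallick and Stoffregen \cite{DMS}, Miller and Powell \cite{MP}, and Di Prisa \cite{DiPrisa}, mostly concern strongly invertible knots, although the Floer-theoretic bounds of \cite[Section 8]{DMS} also apply in period 2.

To see that there is room for improvement, consider 3-periodic knots with $\lambda=1$, $\sigma(\qK)=2k$ and $\sigma(K)=-6k$, where $k>0$. From these data, each of \eqref{eq:BI}, \eqref{eq:RH} and the classical bound $|\sigma(K)|/2$ gives $\eg(K)\geq 3k$. The true minimum is $5k$. Our first theorem finds the minimum in every case.

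\begin{restatable}{theorem}{optimal}\label{thm:optimal}
Let $K$ be an $n$-periodic knot with linking number $\lambda$, and write $\sigma=\sigma(K)$ and $\qs=\sigma(\qK)$. Let $r_0$ be the least integer such that
\[
r_0\equiv\lambda-1 \pmod 2,\qquad r_0\geq|\qs|+\lambda-1,\qquad (n-1)r_0\geq|\sigma-\qs|.
\]
Then
\[
\eg(K)\geq\egt(K)\geq\frac{|\qs|+(n-1)r_0}{2}.
\]
A quadruple $(n,\lambda,\sigma,\qs)$ occurs if and only if $\gcd(n,\lambda)=1$, both $\sigma$ and $\qs$ are even, and $\sigma-\qs\equiv(n-1)(\lambda-1)\pmod 4$ when $n$ is odd. Each such quadruple is realized by a knot for which both inequalities are equalities.
\end{restatable}

In particular, for every period,
\[
2\eg(K)\geq|\sigma(\qK)|+|\sigma(K)-\sigma(\qK)|.
\]
This would still imply \eqref{eq:BI} if its last term were divided by $n-1$. For $n=2$ the bound in Theorem \ref{thm:optimal} is the maximum of the three earlier signature bounds, and what is new is its optimality.

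A stronger bound, for all periods including 2, comes from using more signatures. Let $\TT=(S^1\setminus\{1\})\times S^1$. In Section \ref{sec:signature} we describe an integer $\sigma(K;s,t)$, defined at the \emph{regular} points $(s,t)\in\TT$. For $t=1$ it is the Levine--Tristram signature of $\qK$. For $t\neq1$ it is, up to conventions, the two-variable signature of the link $\qK\cup A$, due to Cooper \cite{Cooper} and Cimasoni and Florens \cite{CF}. It is invariant under \emph{conjugation} $(s,t)\mapsto(\bar s,\bar t)$, and $\sigma(K)$ is the sum of its values at the points $(-1,t)$ with $t^n=1$.

\begin{restatable}{theorem}{twovariable}\label{thm:twovariable}
Let $K$ be an $n$-periodic knot with linking number $\lambda$. Let $u$ and $v$ be the maxima of $|\sigma(K;s,t)|$ over the regular points with $t=1$ and with $t\neq1$ respectively. Then
\[
2\egt(K)\geq u+(n-1)\max\{v,\ u+\lambda-1\}.
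\]
\end{restatable}

The main ingredient in Theorem \ref{thm:twovariable} is a case of the multivariable Murasugi--Tristram inequality \cite{CF,CNT}, and the idea of applying link concordance invariants to $\qK\cup A$ goes back to Cha and Ko \cite{ChaKo}. Most of our work goes into the converse direction. Call a pair of integers $(h,r)$ \emph{admissible} if
\[
h\geq0,\qquad r\geq 2h+\lambda-1,\qquad r\equiv\lambda-1\pmod 2.
\]

\begin{restatable}{theorem}{realization}\label{thm:realization}
Let $n\geq2$ and $\lambda\geq1$ be coprime. Let $\Omega\subset\TT$ be a finite set and $f\colon\Omega\to\Z$ a function, both invariant under conjugation. For an integer $g$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There is an $n$-periodic knot $K$ with linking number $\lambda$ and $\eg(K)=g$ such that every $(s,t)\in\Omega$ is regular and $\sigma(K;s,t)=f(s,t)$.
\item There is an admissible pair $(h,r)$ with $2g=2h+(n-1)r$ such that $f$ takes values in $\{-2h,-2h+2,\dots,2h\}$ where $t=1$, and in $\{-r,-r+2,\dots,r\}$ where $t\neq1$.
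\end{enumerate}
When these hold, $K$ can be chosen so that also $\egt(K)=g$.
\end{restatable}

Thus no finite collection of these signatures gives a better bound than Theorem \ref{thm:twovariable} does with the maxima taken over that collection.

We next compare $\eg(K)$ with $g_4(K)$. For even periods and linking number one, the knots in Theorem \ref{thm:optimal} can be chosen to have the smallest conceivable 4-genus as well.

\begin{restatable}{theorem}{evenperiod}\label{thm:even}
Let $n\geq 2$, $\sigma$ and $\qs$ be even integers. There is an $n$-periodic knot $K$ with $\lambda=1$, $\sigma(K)=\sigma$ and $\sigma(\qK)=\qs$ which attains the bound of Theorem \ref{thm:optimal} and has $g_4(K)=|\sigma|/2$. If $\sigma=0$, then $K$ can be chosen to be ribbon.
\end{restatable}

Finally, we strengthen \cite[Theorem 3]{BI}. On the following knots the bounds \eqref{eq:BI} and \eqref{eq:RH} both vanish. Their equivariant genus is detected by Theorem \ref{thm:twovariable} at points with $t^n\neq1$.

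\begin{restatable}{theorem}{ribbonknots}\label{thm:ribbon}
For all $n\geq2$ and $m\geq1$, there is an $n$-periodic ribbon knot $K$ with $\lambda=1$, unknotted quotient, and trivial Alexander polynomial such that $\egt(K)\geq(n-1)m$.
\end{restatable}

Theorem \ref{thm:even} does not extend to all linking numbers; see Remark \ref{rem:lambda3}. We have not settled the case of odd periods.

\begin{question}
Does Theorem \ref{thm:even} hold for odd $n$ whenever $\sigma\equiv\qs\pmod 4$?
\end{question}

\subsection{Organization}
Section \ref{sec:genera} translates equivariant surfaces into surfaces in the quotient. Section \ref{sec:signature} defines $\sigma(K;s,t)$ and proves Theorem \ref{thm:twovariable}. Section \ref{sec:realization} constructs knots with prescribed signatures and proves Theorems \ref{thm:realization} and \ref{thm:optimal}. Section \ref{sec:comparison} proves Theorems \ref{thm:even} and \ref{thm:ribbon}.

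\section{Equivariant genera and quotient surfaces}\label{sec:genera}
In this section we express the genus of an equivariant surface in terms of its quotient. Surfaces bounded by knots are compact, connected and oriented.

\begin{definition}
The \emph{topological equivariant 4-genus} $\egt(K)$ is the least genus of a locally flat surface $S\subset B^4$ with $\partial S=K$ such that the rotation extends to a locally linear $\Z/n$-action on the pair $(B^4,S)$.
\end{definition}

\begin{definition}
A \emph{filling} of $\qK\cup A$ consists of a locally flat surface $\overline S\subset B^4$ bounded by $\qK$ and a locally flat disk $D\subset B^4$ bounded by $A$, meeting transversely. If $\overline S$ has genus $h$ and meets $D$ in $b$ points, the filling has \emph{type} $(h,r)$, where $r=2h+b-1$.
\end{definition}

The signed count of the $b$ points is $\lambda$, so the type of a filling is admissible. The following is the argument behind \eqref{eq:RH}.

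\begin{proposition}\label{prop:quotient}
Let $K$ be an $n$-periodic knot.
\begin{enumerate}[label=(\roman*)]
\item There is a filling of some type $(h,r)$ with $2\egt(K)=2h+(n-1)r$.
\item If there is a smooth filling of type $(h,r)$ in which $D$ is the standard disk, then $2\eg(K)\leq 2h+(n-1)r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take an action and a surface $S$ realizing $\egt(K)$. For a prime $p\mid n$, Smith theory shows that the subgroup of order $p$ fixes a $\Z/p$-acyclic manifold bounded by the axis, which must be a disk. The whole group acts on this disk and fixes its boundary, so it fixes the disk pointwise. Hence the action is free away from one fixed disk. The quotient is homeomorphic to $B^4$ by \cite[Proposition 3]{BI}, whose proof applies to locally linear actions.

The action on $S$ is faithful and preserves orientation. So in a linear chart at a fixed point, $S$ is the plane normal to the fixed disk. The images of $S$ and the fixed disk therefore form a filling. The Riemann--Hurwitz formula $1-2g(S)=n(1-2h)-(n-1)b$ rearranges to $2g(S)=2h+(n-1)r$, which proves (i).

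For (ii), the $n$-fold cover of $B^4$ branched over the standard disk is $B^4$ with the linear action. The preimage of $\overline S$ is an equivariant surface for $K$, and its genus is given by the same formula.
\end{proof}

\section{The two-variable signature of a periodic knot}\label{sec:signature}
In this section we define $\sigma(K;s,t)$ by means of a twisted Seifert form, in the spirit of the equivariant Seifert forms of \cite{Stoltzfus,Naik}. We prove the properties we need directly, and never use the identification with the signature of \cite{Cooper,CF}.

Let $J\cup A$ be an oriented two-component link with $A$ unknotted and $\lk(J,A)\neq0$. For $t\in S^1\setminus\{1\}$, let $\CC_t$ be the local system on $S^3\setminus A$ with monodromy $t$ around a meridian. Since $H_*(S^3\setminus A;\CC_t)=0$, disjoint twisted 1-cycles have a linking number $\lk_t$. It is hermitian, and we take it to be linear in the first variable. For cycles coming from the universal cover $\R^3$ of $S^3\setminus A$, with deck transformation $T$, we have
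\[
\lk_t(\xi,\eta)=\sum_{k\in\Z}\lk(\xi,T^k\eta)\,t^k.
\]

Let $F$ be a Seifert surface for $J$ transverse to $A$, and let $F^\circ$ be $F$ with small open disks around $F\cap A$ removed. Put
\[
\mathcal H_t(F)=H_1(F^\circ;\CC_t),\qquad V_t(\xi,\eta)=\lk_t(\xi^+,\eta),
\]
where $\xi^+$ is the positive push-off. The surface $F^\circ$ is homotopy equivalent to a wedge of one meridian of $A$ and
\[
r(F)=2g(F)+|F\cap A|-1
\]
loops having linking number zero with $A$. These loops give a basis of $\mathcal H_t(F)$ for all $t\neq1$, in which the entries of $V_t$ are integral Laurent polynomials in $t$. For $t=1$, we let $V_1$ be the usual Seifert form, extended sesquilinearly to $\mathcal H_1(F)=H_1(F;\CC)$.

\begin{definition}\label{def:signature}
For $(s,t)\in\TT$, define a hermitian form on $\mathcal H_t(F)$ by
\[
\Phi_F(s,t)=\frac{1}{1-\bar s}\,V_t+\frac{1}{1-s}\,V_t^*,
\]
where $V_t^*$ is the conjugate transpose. For a periodic knot $K$, the point $(s,t)$ is \emph{regular} if $\Phi_F(s,t)$ is nonsingular for some Seifert surface $F$ of $\qK$. In that case we set $\sigma(K;s,t)=\sign\Phi_F(s,t)$.
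\end{definition}

The form $\Phi_F(s,t)$ is a positive multiple of $(1-s)V_t+(1-\bar s)V_t^*$, scaled so that the two coefficients add up to $1$. In particular $\sigma(K;s,1)$ is the Levine--Tristram signature of $\qK$. For $t\neq 1$, independence of $F$ follows from the next lemma, a twisted form of Levine's argument \cite{Levine}.

\begin{lemma}\label{lem:cobordism}
For $i\in\{0,1\}$, let $J_i\cup A_i\subset S^3\times\{i\}$ and $F_i$ be as above. Suppose that $S^3\times[0,1]$ contains a connected genus $h$ cobordism $C$ from $J_0$ to $J_1$ and an annulus $Z$ from $A_0$ to $A_1$, both oriented and locally flat, which meet transversely in $c$ points. If $t\neq1$ and both forms $\Phi_{F_i}(s,t)$ are nonsingular, then
\[
|\sign\Phi_{F_0}(s,t)-\sign\Phi_{F_1}(s,t)|\leq 2h+c.
\]
\end{lemma}

\begin{proof}
A small change in $t$ affects neither signature, so we may assume that $t$ is transcendental. The exterior $Y$ of $Z$ is a homology circle. The rational homology of its infinite cyclic cover is therefore a torsion $\mathbb Q[T^{\pm1}]$-module \cite{Milnor}, and so $H_*(Y;\CC_t)=0$.

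By the usual Pontryagin--Thom argument, the closed surface $F_0\cup C\cup F_1$ bounds a compact, oriented, bicollared 3-manifold $M$, which we take transverse to $Z$. (See \cite[Chapter 9]{FQ} for normal bundles and transversality in the locally flat setting.) Write $M^\circ=M\cap Y$ and $C^\circ=C\cap Y$. Then $\partial M^\circ$ is the union of $F_0^\circ$, $F_1^\circ$, $C^\circ$, and some annuli and tori fibered by meridians of $Z$. The meridians and the knots $J_i$ have nontrivial monodromy. Hence these circles, annuli and tori are all $\CC_t$-acyclic, and the Mayer--Vietoris sequence gives
\[
H_1(\partial M^\circ;\CC_t)=\mathcal H_t(F_0)\oplus\mathcal H_t(F_1)\oplus H_1(C^\circ;\CC_t).
\]
The last summand has dimension $-\chi(C^\circ)=2h+c$. By duality, the kernel of the map to $H_1(M^\circ;\CC_t)$ has half the total dimension. Its intersection $P$ with the sum of the first two summands thus satisfies
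\[
2\dim P\geq r(F_0)+r(F_1)-(2h+c).
\]

Two elements $(\xi_0,\xi_1)$ and $(\eta_0,\eta_1)$ of $P$ bound twisted 2-chains in $M^\circ$. Pushing the first chain off $M^\circ$ in the positive direction makes them disjoint. Since $Y$ is acyclic, their intersection number is $\pm(V_t(\xi_0,\eta_0)-V_t(\xi_1,\eta_1))$, so this difference is zero. The nonsingular form $\Phi_{F_0}\oplus-\Phi_{F_1}$ therefore vanishes on $P$, and the inequality follows.
\end{proof}

Taking $C$ and $Z$ to be products shows that $\sigma(K;s,t)$ is well defined. Complex conjugation of matrices gives $\sigma(K;\bar s,\bar t)=\sigma(K;s,t)$.

\begin{proposition}\label{prop:bound}
Suppose that $\qK\cup A$ has a filling of type $(h,r)$, and let $(s,t)$ be regular. Then $\sigma(K;s,t)$ lies in $\{-2h,-2h+2,\dots,2h\}$ if $t=1$, and in $\{-r,-r+2,\dots,r\}$ if $t\neq1$.
\end{proposition}

\begin{proof}
For $t=1$ this is the Murasugi--Tristram inequality; see \cite{Powell} for the locally flat case. For $t\neq1$, remove a small ball around one of the $b\geq1$ points of $\overline S\cap D$. This leaves a cobordism to a Hopf link with $b-1$ intersection points. For the Hopf link we may take $F_1$ to be a disk with $r(F_1)=0$. Lemma \ref{lem:cobordism} then gives $|\sigma(K;s,t)|\leq 2h+b-1=r$. Finally, $\sigma(K;s,t)\equiv r(F)\equiv\lambda-1\equiv r\pmod 2$.
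\end{proof}

\twovariable*

\begin{proof}
Take the filling from Proposition \ref{prop:quotient}(i). Proposition \ref{prop:bound} gives $2h\geq u$ and $r\geq v$, and admissibility gives $r\geq u+\lambda-1$. Substitute these into $2\egt(K)=2h+(n-1)r$.
\end{proof}

The classical invariants of $K$ are recovered at the $n$th roots of unity.

\begin{proposition}\label{prop:splitting}
Let $F$ be a Seifert surface for $\qK$ transverse to $A$, and let $\widetilde F$ be its preimage, a Seifert surface for $K$. The sesquilinear Seifert form on $H_1(\widetilde F;\CC)$ is isomorphic to $\bigoplus_{t^n=1}V_t$. In particular these forms determine the Alexander polynomial of $K$, the points $(-1,t)$ with $t^n=1$ are regular, and
\begin{equation}\label{eq:sum}
\sigma(K)-\sigma(\qK)=\sum_{t^n=1,\ t\neq1}\sigma(K;-1,t).
\end{equation}
\end{proposition}

\begin{proof}
The rotation preserves the Seifert form, so its eigenspaces are mutually orthogonal. The transfer identifies the invariant subspace with $H_1(F;\CC)$. The other eigenspaces are unchanged by removing the fixed points from $\widetilde F$, so the twisted transfer identifies them with the spaces $\mathcal H_t(F)$ for $t^n=1$, $t\neq 1$. Transferring a 2-chain together with its boundary shows that in each case linking numbers are multiplied by $n$, a factor which can be scaled away. The points $(-1,t)$ are regular because $\det(K)\neq0$.
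\end{proof}

\section{Realizing signatures}\label{sec:realization}
In this section we build periodic knots by constructing their quotients. Any knot in the complement of the unknot $A$ whose linking number with $A$ is coprime to $n$ lifts to an $n$-periodic knot.

We use the following standard construction. Suppose that a Seifert surface of genus $G$ contains $\ell$ disjoint, homologically independent simple closed curves which form an unlink with surface framing zero. Push the surface into $B^4$ and surger it along spanning disks for the unlink, pushed in further. The result is a smooth surface of genus $G-\ell$, and it is a ribbon disk if $\ell=G$. If the spanning disks miss $A$, the surgery creates no new intersections with the standard disk bounded by $A$.

\subsection{Model surfaces and clasp moves}
Regard $A$ as the vertical axis in $\R^3\cup\{\infty\}$.

\begin{definition}
A \emph{model surface} $F_0$ is built as follows. Stack $b$ horizontal unit disks $D_1,\dots,D_b$ along $A$, oriented so that their total intersection number with $A$ is $\lambda$. Join the rims of $D_j$ and $D_{j+1}$ by a vertical \emph{connecting band} at angle $j\pi$. This band is flat if the two disks are oppositely oriented, and half-twisted otherwise. Then add some trivial \emph{handles} along the rim of $D_1$, in small disjoint balls away from $A$ and the connecting bands. Each handle consists of two \emph{handle bands} whose cores are unknots and have Seifert matrix $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.
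\end{definition}

Fix an orientation of the core of each band, and a lift of each band to the universal cover of $S^3\setminus A$, choosing adjacent lifts for the two bands of a handle. For $t\neq1$ the punctured disks $D_j^\circ$ are $\CC_t$-acyclic, so
\[
\mathcal H_t(F_0)\cong H_1\big(F_0^\circ,\textstyle\bigcup_j D_j^\circ;\CC_t\big).
\]
Thus the bands form a basis of $\mathcal H_t(F_0)$. For $t=1$ the handle bands alone form a basis. In both cases each handle spans an orthogonal summand for $V_t$.

\begin{definition}
Let $\alpha$ be a framed arc from a band $\beta$ to a band $\beta'$, possibly the same one, which is otherwise disjoint from the surface and from $A$. A \emph{clasp move} along $\alpha$ pushes a finger of $\beta$ along $\alpha$ and passes it through $\beta'$. The move has \emph{offset} $k$ if the lift of $\alpha$ which starts on the chosen lift of $\beta$ ends on the image under $T^k$ of the chosen lift of $\beta'$.
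\end{definition}

\begin{lemma}\label{lem:clasp}
Let $B$ be a hermitian matrix over $\Z[t^{\pm1}]$, indexed by the bands of $F_0$, whose diagonal entries have even constant term. Clasp moves along disjoint arcs turn $F_0$ into a surface $F$ for which $V_t$ is replaced by $V_t+B(t)$, and hence
\[
\Phi_F(s,t)=\Phi_{F_0}(s,t)+B(t).
\]
When $t=1$, the rows and columns of the connecting bands are omitted.
\end{lemma}

\begin{proof}
A clasp move of offset $k$ is a crossing change between two bands. It adds $\pm t^k$ to the $(\beta,\beta')$ entry of $V_t$, and $\pm t^{-k}$, with the same sign, to the $(\beta',\beta)$ entry. If $\beta=\beta'$, it adds $\pm(t^k+t^{-k})$ to the diagonal entry. We can choose the sign freely, and we can prescribe $k$ by winding $\alpha$ around $A$. So one move for each term of $B$ suffices. The formula for $\Phi_F$ follows because the two coefficients in Definition \ref{def:signature} add up to $1$.
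\end{proof}

Each clasp move alters only one of the two bands involved, and we may choose which.

\subsection{Optimality of the bounds}
The matrix $B$ does not depend on $s$. To control the dependence on $s$, we add auxiliary handles which can be surgered away in $B^4$.

\realization*

\begin{proof}
Assume (i). The proof of Proposition \ref{prop:quotient}(i), applied to a smooth equivariant surface of genus $g$, gives a filling of type $(h,r)$ with $2g=2h+(n-1)r$. Then (ii) follows from Proposition \ref{prop:bound}.

Now assume (ii). Enlarging $\Omega$, we may suppose that $f=2h$ at some point with $t=1$, and that $f=r$ at some point with $t\neq1$. It is then enough to realize $f$ by a link $\qK\cup A$ which has a smooth filling of type $(h,r)$ with $D$ standard. Indeed, Theorem \ref{thm:twovariable} and Proposition \ref{prop:quotient}(ii) will give $g\leq\egt(K)\leq\eg(K)\leq g$.

Put $b=r-2h+1$. Since $(h,r)$ is admissible, there is a model surface $F_0$ with $b$ disks and $h$ handles. It has $r$ bands $\beta_1,\dots,\beta_r$, and we list the $2h$ handle bands first. By (ii), there are conjugation-invariant functions $\epsilon_1,\dots,\epsilon_r\colon\Omega\to\{\pm1\}$ with
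\[
f=\epsilon_1+\dots+\epsilon_{2h}\ \text{ where }t=1,\qquad f=\epsilon_1+\dots+\epsilon_r\ \text{ where }t\neq1.
\]
By interpolation there is a complex polynomial in $s$ and $t$ equal to $\epsilon_i/(1-s)$ on $\Omega$. By conjugation invariance, it keeps this property if we replace its coefficients by their real parts. Approximating the coefficients by rationals, clearing denominators, and multiplying by $1-s$, we obtain polynomials
\[
Q_i(s,t)=\sum_{j=1}^d z_{ij}(t)(1-s)^j,\qquad z_{ij}\in\Z[t],
\]
such that $\operatorname{Re}Q_i$ is nonzero and has sign $\epsilon_i$ on $\Omega$.

Add $rd$ further trivial handles to $F_0$, with bands $x_{ij}$ and $y_{ij}$ for $1\leq i\leq r$ and $1\leq j\leq d$, named so that $V_t(x_{ij},y_{ij})=1$ and $V_t(y_{ij},x_{ij})=0$. Write $y_{i0}=\beta_i$. For a positive integer $N$, apply Lemma \ref{lem:clasp} to the hermitian matrix whose only nonzero entries are
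\[
B(y_{i,j-1},x_{ij})=-1,\qquad B(y_{ij},\beta_i)=Nz_{ij}(t)\qquad(1\leq j\leq d)
\]
and their conjugates. We can do this without moving any band $x_{ij}$. Let $F$ be the resulting surface, and let $\qK=\partial F$.

The cores of the bands $x_{ij}$ still form a zero-framed unlink, and they bound disjoint disks which miss $A$. Surgering $F$ along them gives a smooth surface of genus $h$ which meets the standard disk in $b$ points. This is the required filling.

It remains to compute the signature of $\Phi=\Phi_F(s,t)$ for $(s,t)\in\Omega$. The span $X$ of the $x_{ij}$ is isotropic. We have
\[
\Phi(y_{ij},x_{ij})=\frac1{1-s},\qquad \Phi(y_{i,j-1},x_{ij})=-1,
\]
and all other basis elements are orthogonal to $x_{ij}$. So $X$ pairs with the span of the $y_{ij}$, $j\geq1$, by an invertible triangular matrix. It follows that $\Phi$ is the orthogonal sum of a hyperbolic form and the induced form on $X^\perp/X$. A basis for $X^\perp/X$ is given by the vectors
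\[
\beta_i'=\beta_i+\sum_{j=1}^d(1-s)^jy_{ij},
\]
where $i\leq r$ if $t\neq1$, and $i\leq2h$ if $t=1$. In this basis the induced form is
\[
\Phi_{F_0}(s,t)+2N\operatorname{diag}\big(\operatorname{Re}Q_i(s,t)\big).
\]
For large $N$, this matrix is nonsingular with signature $f(s,t)$ at every point of $\Omega$.
\end{proof}

\begin{remark}
We make no claim of optimality when $\Omega$ is infinite. Livingston \cite{Livingston} has shown that the jumps of the Levine--Tristram signature function at Galois conjugate points can give a better 4-genus bound than its maximum does.
\end{remark}

\optimal*

\begin{proof}
Take the filling from Proposition \ref{prop:quotient}(i). Proposition \ref{prop:bound} and \eqref{eq:sum} give $2h\geq|\qs|$ and $(n-1)r\geq|\sigma-\qs|$. Since $(h,r)$ is admissible, it follows that $r\geq r_0$, which proves the inequality. If $n$ is odd, the terms on the right of \eqref{eq:sum} come in $(n-1)/2$ equal pairs, and each term has the parity of $\lambda-1$. This gives the congruence modulo 4. The other conditions are clearly necessary.

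Conversely, take a quadruple satisfying the conditions. The pair $(h,r)=(|\qs|/2,r_0)$ is admissible. Let $\Omega=\{(-1,t):t^n=1\}$ and put $f(-1,1)=\qs$. By Theorem \ref{thm:realization} and \eqref{eq:sum}, it suffices to choose the other $n-1$ values of $f$ in $\{-r,-r+2,\dots,r\}$, invariantly under conjugation, so that their sum is $\sigma-\qs$.

Start with all these values equal to $r$. Lowering the value on a conjugate pair by 2 lowers the sum by 4. For odd $n$, we thus obtain every integer in $[-(n-1)r,(n-1)r]$ which is congruent to $(n-1)r\equiv(n-1)(\lambda-1)$ modulo 4. For even $n$, the integer $r$ is even and we may also lower the value at $t=-1$ on its own, so we obtain every even integer in this interval. In either case $\sigma-\qs$ is among the sums.
\end{proof}

\section{Comparison with the 4-genus}\label{sec:comparison}
In this section we choose the clasp moves so that the lifted Seifert surface contains a large unlink which is not invariant. This makes $g_4(K)$ small.

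\subsection{Unlinks on lifted surfaces}
Let $F_0$ be a model surface with $h$ handles and $2m+1$ disks of alternating orientations. Then $\lambda=1$ and all $2m$ connecting bands are flat. The intersections of $A$ with $D_{2j-1}$ and $D_{2j}$ cancel by an isotopy of $A$ across the interior of the band joining them. Hence $\partial F_0$ is a meridian of $A$, and it lifts to the unknot. The lifted surface $\widetilde F_0$ has genus
\[
G=nh+(n-1)m.
\]
Each band $\beta$ has $n$ lifts $\beta^i$, which we number cyclically by $i\in\Z/n$.

\begin{lemma}\label{lem:unlink}
Assign an integer $q_\beta\geq0$ to each band. Suppose that $q_\beta+q_{\beta'}\leq n$ for the two bands of each handle, and that $q_\beta+q_{\beta'}\leq n-1$ for consecutive connecting bands. Then $\widetilde F_0$ contains a zero-framed unlink $\Gamma$ with $\sum q_\beta$ homologically independent components. It runs over only $q_\beta$ consecutive lifts of each handle band $\beta$, and at most $q_\beta+1$ consecutive lifts of each connecting band $\beta$.
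\end{lemma}

\begin{proof}
For a handle with bands $\beta$ and $\beta'$, take the cores of the lifts of $\beta$ in $q_\beta$ consecutive lifts of the handle, and the cores of the lifts of $\beta'$ in the next $q_{\beta'}$.

For a connecting band $\beta$, consider the curve which goes up $\beta^i$ and down $\beta^{i+1}$, closed up by chords in the two disks. It bounds a vertical rectangle whose interior misses $\widetilde F_0$. Take disjoint such curves for $q_\beta$ consecutive values of $i$. They occupy an angular interval of length $2\pi q_\beta/n$. The lifts of consecutive connecting bands are staggered by $\pi/n$, so the hypothesis lets us choose each interval disjoint from the one before. The rectangles are then pairwise disjoint. All the chosen curves together form a zero-framed unlink, and their independence can be read off from the bands they traverse.
\end{proof}

A clasp move of offset $k$ from $\beta$ to itself lifts to $n$ moves, joining $\beta^i$ to $\beta^{i+k}$ for each $i$. Such a lifted move does not change the framed isotopy type of $\Gamma$ unless $\Gamma$ runs over both of these bands, since otherwise the finger is either absent or can be pulled back.

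\subsection{Knots with both 4-genera minimal}
We need polynomials with prescribed signs which involve only large offsets.

\begin{lemma}\label{lem:polynomial}
Let $n$ be even, $0\leq q\leq n/2$, and $\epsilon=\pm1$, with $q\geq1$ if $\epsilon=-1$. There is a polynomial
\[
p_{q,\epsilon}(t)=\sum_{k=q}^{n/2}c_k(t^k+t^{-k}),\qquad c_k\in\Z,
\]
which is negative at exactly $q$ of the $n$th roots of unity, is positive at the others, and has sign $\epsilon$ at $t=1$.
\end{lemma}

\begin{proof}
For $q=0$ take the constant $2$. For $q\geq1$, we first choose a set $I=-I\subset\Z/n$ of $q$ pairwise nonadjacent elements, which contains $0$ exactly when $\epsilon=-1$. Let $I_q=\{-(q-1),-(q-3),\dots,q-1\}$. If $\epsilon=(-1)^q$, take $I=I_q$. Otherwise take $I=n/2+I_q$ for odd $q$, and $I=I_{q-1}\cup\{n/2\}$ for even $q$. Put $\delta_j=-1$ for $j\in I$ and $\delta_j=1$ for $j\notin I$.

Suppose that a real trigonometric polynomial $\varphi$ of degree less than $q$ satisfies $\delta_j\varphi(2\pi j/n)\geq0$ for all $j$. Then $\varphi$ alternates weakly in sign at $2q$ points of the circle. It therefore has at least $2q$ zeros counted with multiplicity, and so $\varphi=0$.

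Stiemke's theorem says that a subspace of $\R^n$ containing no nonzero nonnegative vector is orthogonal to some strictly positive vector. Hence there is a function $w\colon\Z/n\to\R$ with $\delta_jw(j)>0$ for all $j$, which is orthogonal to every trigonometric polynomial of degree less than $q$. Replacing $w(j)$ by $w(j)+w(-j)$, we may assume that $w$ is even. Its Fourier expansion then has the required form, with real coefficients. Approximate these by rationals and clear denominators.
\end{proof}

\evenperiod*

\begin{proof}
Taking mirror images, we may assume that $\sigma\geq0$. Put $h=|\qs|/2$ and write $r_0=2h+2m$. The bound in Theorem \ref{thm:optimal} is then the genus $G$ of the lifted model surface above. Consider integers $q_\beta$ in the following ranges:
\begin{itemize}
\item $0\leq q_\beta\leq n/2-1$ for connecting bands;
\item $0\leq q_\beta\leq n/2$ for handle bands, with $q_\beta\geq1$ if $\qs<0$.
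\end{itemize}
Their sum can be any integer from $h-\qs/2$ to $G-m$. We claim that $G-\sigma/2$ is in this range. The lower inequality says that $\sigma-\qs\leq(n-1)r_0$, which holds by the definition of $r_0$. The upper inequality says that $\sigma\geq2m$. This is clear if $m=0$. If $m>0$, the minimality of $r_0$ gives
\[
\sigma+2h\geq|\sigma-\qs|>(n-1)(r_0-2)\geq2h+2m-2,
\]
and again $\sigma\geq2m$. So we can choose the $q_\beta$ with sum $G-\sigma/2$. Let $\Gamma$ be the unlink from Lemma \ref{lem:unlink}.

Put $p_\beta=p_{q_\beta,\,\sign\qs}$ for a handle band, and $p_\beta=p_{q_\beta+1,\,-1}$ for a connecting band. Apply Lemma \ref{lem:clasp} with $B=N\operatorname{diag}(p_\beta)$, using only the offsets which appear in Lemma \ref{lem:polynomial}. Let $F$ be the resulting surface and $K$ the lift of its boundary. For large $N$, we have $\sigma(\qK)=\qs$, and Proposition \ref{prop:splitting} gives
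\[
\sigma(K)=\sum_{\text{handle bands}}(n-2q_\beta)+\sum_{\text{connecting bands}}(n-1-2q_\beta)=2G-2\sum q_\beta=\sigma.
\]
The invariant Seifert surface $\widetilde F$ has genus $G$, so $K$ attains the bound of Theorem \ref{thm:optimal}.

Each lifted clasp move joins two lifts of a band $\beta$ whose cyclic distance is at least $q_\beta$ for a handle band, and at least $q_\beta+1$ for a connecting band. Thus $\Gamma$ never runs over both, and it remains a zero-framed unlink on $\widetilde F$. Surgery on $\Gamma$ gives a surface of genus $\sigma/2$, which is a ribbon disk if $\sigma=0$. The signature bound shows that this genus is minimal.
\end{proof}

\begin{remark}\label{rem:lambda3}
The quadruple $(n,\lambda,\sigma,\qs)=(2,3,0,0)$ occurs by Theorem \ref{thm:optimal}, but never for a slice knot. Murasugi's congruence \cite{Murasugi} gives $\Delta_K(s)\doteq\Delta_{\qK}(s)^2(1+s+s^2)\pmod 2$. The symmetric irreducible factor $1+s+s^2$ then has odd multiplicity modulo 2, contradicting the Fox--Milnor condition.
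\end{remark}

\subsection{Ribbon knots with unknotted quotient}
When $n$ is odd, our unlink must run over more than half of the lifts of a band, so it cannot avoid any offset. Instead we use clasp moves which cancel once the unused lifts are forgotten.

\begin{lemma}\label{lem:detour}
Let $n$ be odd. Let $R$ be a round ball centered on $A$, and let $\widetilde R$ be its $n$-fold cover branched over $A\cap R$. Let $\alpha_0$ be a short, trivial, properly embedded framed arc near a point on the equator of $\partial R$. There is a framed arc $\alpha\subset R\setminus A$ with the same ends such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item The loop $\alpha\cup\alpha_0$ winds $n$ times around $A$.
\item Any $(n+1)/2$ consecutive lifts of $\alpha$ are isotopic in $\widetilde R$, as a framed tangle with fixed ends, to the corresponding lifts of $\alpha_0$.
\end{enumerate}
\end{lemma}

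\begin{proof}
Identify $\widetilde R$ with the ball of radius 4, with cylindrical coordinates $(\varrho,z,\theta)$. The plane curve $\gamma(\theta)=(2+\cos\theta,\sin2\theta)$ is an immersed figure eight. Its turning number is zero, and its only double point is $\gamma(\pi/2)=\gamma(-\pi/2)$. Let $e_0$ be the circle $\{(\gamma(\theta),\theta)\}$, and let $w_0$ be the radial segment from $(3,0,0)\in e_0$ to $(4,0,0)\in\partial\widetilde R$. Let $e_a\cup w_a$ be the rotation of $e_0\cup w_0$ through the angle $a$.

Two of these graphs are disjoint unless their angles differ by a multiple of $\pi$. Since $n$ is odd, the $n$ graphs with $a=2\pi i/n$ are disjoint. Define $\alpha$ by taking as its lifts the arcs which run in along $w_a$, once around $e_a$, and back out parallel to $w_a$, for these $n$ values of $a$. Each lift winds once around the axis, which gives (i).

For (ii), it suffices by symmetry to consider $a=0,2\pi/n,\dots,\pi-\pi/n$. As $a$ ranges over the whole interval $[0,\pi-\pi/n]$, the graphs $e_a\cup w_a$ sweep out an embedded product. So our $(n+1)/2$ graphs are parallel push-offs of $e_0\cup w_0$ along $\partial/\partial\theta$. The cone on $e_0$ from the origin is a disk $E$ which meets $w_0$ only at $(3,0,0)$, and $\partial/\partial\theta$ is transverse to $E$ at that point. The linking number of $e_0$ with its push-off is, up to sign, the turning number of $\gamma$, which is zero. The push-offs are therefore isotopic to push-offs along a vector field transverse to $E$.

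It follows that our circles $e_a$ bound disjoint disks whose interiors miss all of our segments $w_a$. We can now retract each arc across its disk and along its segment to the lift of $\alpha_0$. The framings may differ from that of $\alpha_0$ by some number of twists. By symmetry this number is the same for every lift, so we can remove it by changing the framing of $\alpha$.
\end{proof}

\ribbonknots*

\begin{proof}
We use pairs of clasp moves of the following kind. Start with two moves of opposite sign and offset $k$ from a band to itself, along parallel arcs, which cancel each other. (Locally, they insert a clasp followed by its inverse.) Then reroute the second arc inside a small ball centered on $A$, so that its offset changes by $n$. We use a separate ball for each pair, disjoint from the surface and from all other arcs.

Suppose first that $n$ is even. Take the model surface with one disk and $m$ handles. On each of its $2m$ bands, perform $N$ such pairs of moves with offsets $n/2$ and $3n/2$. Do each rerouting by an isotopy of the arc which crosses $A$ exactly $n$ times. If we forget $A$ the pairs still cancel, so $\qK$ is the unknot. Let $\Gamma$ be the unlink from Lemma \ref{lem:unlink} with all $q_\beta=n/2$. It has $nm=G$ components. Every lifted move joins bands at cyclic distance $n/2$, so $\Gamma$ is unaffected and $K$ is ribbon.

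Now suppose that $n$ is odd. Take the model surface with $2m+1$ disks and no handles. On each of its $2m$ bands, perform $N$ pairs of moves with offsets $0$ and $\pm n$, rerouting as in Lemma \ref{lem:detour}. The resulting surface is a disk, so $\qK$ is the unknot. Let $\Gamma$ be the unlink from Lemma \ref{lem:unlink} with all $q_\beta=(n-1)/2$. It has $(n-1)m=G$ components, and it runs over $(n+1)/2$ consecutive lifts of each band. Every lifted move joins a band to itself, and the moves on unused bands have no effect on $\Gamma$. By Lemma \ref{lem:detour}(ii), the arcs of the remaining moves can be returned to their original positions by isotopies inside the lifted balls. These moves then cancel in pairs. So $\Gamma$ is still a zero-framed unlink, and $K$ is ribbon.

In both cases we have added $Np(t)$ times the identity matrix to $V_t$, where
\[
\pm p(t)=\begin{cases}t^{n/2}+t^{-n/2}-t^{3n/2}-t^{-3n/2}&\text{if $n$ is even,}\\ 2-t^n-t^{-n}&\text{if $n$ is odd.}\end{cases}
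\]
The polynomial $p$ vanishes whenever $t^n=1$. By Proposition \ref{prop:splitting}, $K$ has the same Alexander polynomial as the unknot $\partial\widetilde F_0$. On the other hand, there is a point $t_0\in S^1$ with $p(t_0)\neq0$. For large $N$, the point $(-1,t_0)$ is regular and $|\sigma(K;-1,t_0)|=2m$. Theorem \ref{thm:twovariable} now gives $\egt(K)\geq(n-1)m$.
\end{proof}

\begin{remark}
The invariant Seifert surfaces in this proof show that $\eg(K)=\egt(K)=(n-1)m$ when $n$ is odd, and that $\eg(K)\leq nm$ when $n$ is even.
\end{remark}

\end{document}
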